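\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dom}{dom}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\BP}{\mathrm{BP}}
\newcommand{\TD}{\mathrm{TD}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The exact breakdown point of optimal transport maps}
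\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the breakdown point of an optimal transport map at a reference point. For any cost, reference sample and data set, one partial matching problem gives the number of observations that must be replaced to force a prescribed value of the map. In the population problem, a point mass at that value is a least favourable contamination. For the cost $\|x-y\|^p$ with $p\ge2$, the breakdown point is the lower Tukey depth, without general position or absolute continuity. This closes the gap between the bounds of Avella-Medina and Gonz\'alez-Sanz. For $1<p<2$ every value between their bounds occurs, and for $p\le1$ the link with depth is lost. In dimension $d\ge2$, a convex cost always has the Tukey depth as its population breakdown point if and only if it is superlinear and satisfies the cone condition of Gangbo and McCann. On a Riemannian manifold the breakdown point is the least mass of a horoball through the reference point.
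\end{abstract}

\noindent\textit{Keywords}: Center-outward quantiles, contamination model, horofunctions, maximum bias, optimal transport, robustness, Tukey depth.

\noindent\textit{MSC2020 subject classifications. Primary: 62G35, 62G30; secondary: 49Q22.}

\section{Introduction}

Transport-based quantiles \cite{CGHH,HBCM} are obtained by carrying a fixed reference measure $\mu$ onto the law $P$ of the data with an optimal transport map. The image of a reference point $u$ is the quantile of order $u$, and the image of the center of $\mu$ is a multivariate median. Their global robustness is measured by the breakdown point \cite{DH}, the least amount of contamination that can push the quantile out of every bounded set.

For the quadratic cost, Avella-Medina and Gonz\'alez-Sanz \cite{AG} proved that this amount is the Tukey depth of $u$ in $\mu$ when $\mu$ has a density. For a finite reference sample they obtained an upper and a lower bound. The sequel \cite{GA} extends both results to the strictly convex costs of Gangbo and McCann \cite{GM}, and shows that the lower bound is exact in general position. Three problems remained. The first is the exact value for reference samples that are not in general position, such as the regular grids of \cite{HBCM}. The second is to decide which costs lead to the Tukey depth. The third, posed in \cite{GA}, is to identify the depth that appears on other metric spaces.

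We address all three with one idea. Instead of sending the contamination to infinity from the start, we fix a point $y$ and ask how much contamination is needed to make $y$ the value of the map at $u$. This has an exact answer for every cost, because it is always optimal to put all of the contamination at $y$ itself.

\subsection{Breakdown point of the empirical transport map}\label{sec:introdisc}

Let $u^{(n)}=(u_1,\dots,u_n)$ be distinct reference points, $X^{(n)}=(X_1,\dots,X_n)$ the data and $c$ a cost function. A permutation $\sigma$ is \emph{optimal} if it minimizes $\sum_jc(u_j,X_{\sigma(j)})$. Write $\hat\T_{X^{(n)}}(u_i)$ for the set of values $X_{\sigma(i)}$ with $\sigma$ optimal. Let $\mathcal Q_{\ell,n}$ be the set of samples that differ from $X^{(n)}$ in at most $\ell$ entries; repeated values are allowed. The finite sample breakdown point is
\[
\BP(\hat\T(u_i))=\frac1n\min\Big\{\ell\in\{1,\dots,n\}:\ \bigcup_{Z^{(n)}\in\mathcal Q_{\ell,n}}\hat\T_{Z^{(n)}}(u_i)\text{ is unbounded}\Big\}.
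\]
We compute it by answering a finer question.

\begin{question}\label{q}
How many observations must be replaced for an optimal matching to send $u_i$ to a prescribed point $y$?
\end{question}

Theorem~\ref{thm:matching} gives the answer for an arbitrary cost. To state what it yields in $\R^d$, define the Tukey depth and the lower Tukey depth of \cite{AG} by $\TD(u_i;u^{(n)})=k^+/n$ and $\TD^-(u_i;u^{(n)})=k^-/n$, where
\[
k^+=\min_{\|v\|=1}\#\{j:\ip{v}{u_j-u_i}\ge0\},\qquad
k^-=1+\min_{\|v\|=1}\#\{j:\ip{v}{u_j-u_i}>0\}.
\]
The bounds of \cite{AG,GA} read $k^-\le n\,\BP(\hat\T(u_i))\le k^+$. Let $r$ be the largest number of reference points on an open ray issuing from $u_i$.

\begin{theorem}\label{thm:power}
Let $c(x,y)=\|x-y\|^p$ and fix $u^{(n)}$ and $i$. If $p\ge2$, then for every data set
\[
\BP(\hat\T(u_i))=\TD^-(u_i;u^{(n)}).
\]
If $0<p<2$, then as the data vary, the set of values taken by $n\,\BP(\hat\T(u_i))$ is exactly
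\[
\{k^-,\dots,k^+\}\ \text{ if }1<p<2,\qquad
\{1,\dots,n-r\}\ \text{ if }p=1,\qquad
\{1,\dots,n\}\ \text{ if }p<1.
\]
When $p>2$, and when $p=2$ and $X^{(n)}$ has only one optimal permutation, the value $\TD^-(u_i;u^{(n)})$ is obtained under every rule for breaking ties between optimal permutations.
\end{theorem}

The two depths can be far apart. For the reference sample $\{0,\pm e_1,\dots,\pm e_d\}$ and $u_i=0$ we have $n=2d+1$, $k^+=d+1$ and $k^-=2$. The origin has Tukey depth above $1/2$, and yet two outliers always break the quadratic transport median.

\subsection{Breakdown points of population transport maps}

In the population problem $P$ is replaced by $(1-\eps)P+\eps Q$ with $Q$ arbitrary. Theorem~\ref{thm:dirac} shows, for every continuous cost and all $\mu$ and $P$, that a value $y$ can be forced by some $Q$ if and only if it is forced by $Q=\delta_y$. Under a condition that covers all superlinear convex costs when $\mu$ has a density, the breakdown point at $u$ equals
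\begin{equation}\label{eq:cdepth}
\D_c(u;\mu)=\liminf_{y\to\infty}\ \mu\big(\{x:\ c(x,y)\le c(u,y)\}\big);
\end{equation}
see Theorem~\ref{thm:depth}. This is the least mass that a remote outlier finds closer to itself than $u$. We use these results to characterize the convex costs that give the Tukey depth (Theorem~\ref{thm:convex}), to remove absolute continuity for $p\ge2$ (Theorem~\ref{thm:singular}), and to treat metric spaces (Corollary~\ref{cor:metric}). We also obtain a sharp bound on the map at each contamination level (Theorem~\ref{thm:bias}).

\subsection{Related work}

The closest papers are \cite{AG,GA} and that of Paindaveine and Passeggeri \cite{PP}, who found the breakdown point in the semi-discrete quadratic problem. Lemma~\ref{lem:bounds} below follows the two-point monotonicity arguments of \cite{AG,GA}, and the placement of outliers through a subgradient of the cost comes from \cite{GA}. The influence function of transport quantiles is studied in \cite{GSWA}. Question~\ref{q} is close in spirit to the threshold breakdown point of \cite{KA}.

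Our two reductions use classical tools. The discrete one rests on augmenting paths \cite{Berge}. It is related to Shapley's complementarity in the assignment problem \cite{Shapley}, and the matching problem that appears is a discrete partial transport problem \cite{CM}. The population one takes maxima and minima of dual potentials, as in the comparison principle of L\'eger and Sylvestre \cite{LS}. Since we assume no moments, it compares masses instead of costs, as McCann's uniqueness proof does \cite{McCann}.

On metric spaces, a halfspace depth was proposed in \cite{DL}. Busemann functions are used in \cite{JCM} to define a depth on Hadamard manifolds that is at least $1/(d+1)$ somewhere. The depth found here is the mass of a horoball and differs from both; see Remark~\ref{rem:metric}.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes notation and defines the population breakdown point. Section~\ref{sec:main} states the results and applies them to transport-based medians. All proofs are in Section~\ref{sec:proofs}.

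\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Throughout, $(\X,\rho)$ is an unbounded metric space whose closed balls are compact, and $c:\X\times\X\to\R$ is continuous. We write $y\to\infty$ when $y$ leaves every bounded set. A sequence of sets \emph{escapes to the horizon} if it is eventually disjoint from every bounded set. The Borel probability measures on a set $C$ are denoted by $\mathcal P(C)$, and the couplings of $\mu$ and $\nu$ by $\Pi(\mu,\nu)$. If $\mu(G)>0$, then $\mu_G=\mu(\cdot\cap G)/\mu(G)$. The reference point $u$ is fixed, with $u=u_i$ in the empirical problem, and
\[
\Delta_y(x)=c(x,y)-c(u,y).
\]
In $\R^d$, for a unit vector $v$, let $H_v=\{x:\ip{v}{x-u}>0\}$ and
\[
\TD(u;\mu)=\inf_v\mu(\overline{H_v}),\qquad \TD^\circ(u;\mu)=\inf_v\mu(H_v).
\]

\subsection{Extension of transport maps}

A set $\Gamma\subset\X\times\X$ is \emph{$c$-cyclically monotone} if $\sum_{j=1}^mc(x_j,z_j)\le\sum_{j=1}^mc(x_{j+1},z_j)$ whenever $(x_j,z_j)\in\Gamma$ and $x_{m+1}=x_1$. A function $f:\X\to[-\infty,\infty)$, not identically $-\infty$, is \emph{$c$-concave} if $f=\inf_z\{c(\cdot,z)-g(z)\}$ for some $g$. One may take $g=f^c:=\inf_x\{c(x,\cdot)-f(x)\}$. Both $f$ and $f^c$ are upper semicontinuous, and $f(x)+f^c(z)\le c(x,z)$. The closed set on which equality holds is $\partial^cf$, and $\partial^cf(x)=\{z:(x,z)\in\partial^cf\}$. Thus $y\in\partial^cf(u)$ exactly when $f(u)$ is finite and $f-f(u)\le\Delta_y$.

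We use two standard facts, which need no moment assumption \cite{Ruschendorf}, \cite[proof of Theorem~5.10]{Villani}. A nonempty set is $c$-cyclically monotone if and only if it lies in $\partial^cf$ for some $c$-concave $f$. Any two probability measures have a coupling with $c$-cyclically monotone support.

A \emph{potential} for $(\mu,\nu)$ is a $c$-concave $f$ such that $\supp\gamma\subset\partial^cf$ for some $\gamma\in\Pi(\mu,\nu)$. For the quadratic cost and absolutely continuous $\mu$, the maps $\partial^cf$ are the canonical extensions of the transport map used in \cite{AG}. Let $\T_\nu(u)$ be the union of the sets $\partial^cf(u)$ over all potentials for $(\mu,\nu)$.

Say that a measure $\gamma$ on $\X\times\X$ is \emph{compatible with $y$} if $\supp\gamma\cup\{(u,y)\}$ is $c$-cyclically monotone. Then $y\in\T_\nu(u)$ if and only if some $\gamma\in\Pi(\mu,\nu)$ is compatible with $y$. The following observations are elementary.
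\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} If $\{(x,z),(u,y)\}$ is $c$-cyclically monotone, then $\Delta_z(x)\le\Delta_y(x)$.
\item\label{M2} Let $F$ be a real function on the first projection $E$ of $\Gamma$, with $F(x')-F(x)\le c(x',z)-c(x,z)$ for all $(x,z)\in\Gamma$ and $x'\in E$. Summing along cycles shows that $\Gamma$, and hence its closure, is $c$-cyclically monotone.
\item\label{M3} If $\gamma_k\to\gamma$ weakly, $y_k\to y$ and $\gamma_k$ is compatible with $y_k$, then $\gamma$ is compatible with $y$. Indeed, every point of $\supp\gamma$ is a limit of points of $\supp\gamma_k$.
\end{enumerate}

\subsection{Breakdown points of population maps}

The set of values attainable at $u$ and the breakdown point are
\[
\A_\eps(P)=\bigcup_{Q\in\mathcal P(\X)}\T_{(1-\eps)P+\eps Q}(u),\qquad
\BP(u;\mu,P)=\inf\{\eps\in(0,1):\A_\eps(P)\text{ is unbounded}\},
\]
with $\inf\emptyset=1$. The sets $\A_\eps(P)$ increase with $\eps$. This is the definition used in \cite{GA}; the variant used in \cite{AG} is covered by Remark~\ref{rem:variant}.

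\section{Main results}\label{sec:main}

\subsection{The empirical transport map}

Fix $y\in\X$ and set
\[
W_y(x,z)=\Delta_y(x)-\Delta_z(x).
\]
For the quadratic cost, $W_y(x,z)=2\ip{x-u_i}{z-y}$. Consider the complete bipartite graph between the $n-1$ \emph{rows} $j\ne i$ and the $n$ \emph{columns} $k$, where the edge $(j,k)$ has weight $W_y(u_j,X_k)$. A \emph{matching} is a possibly empty set of disjoint edges. Let $M(y)$ be the largest number of edges in a matching of maximum total weight. It is found by solving a single weighted matching problem.

\begin{theorem}\label{thm:matching}
Let $y\notin\{X_1,\dots,X_n\}$. The least $\ell$ such that $y\in\hat\T_{Z^{(n)}}(u_i)$ for some $Z^{(n)}\in\mathcal Q_{\ell,n}$ is $n-M(y)$. It is attained with all replaced observations equal to $y$. Consequently, for every cost, reference sample and data set,
\[
\BP(\hat\T(u_i))=1-\frac1n\limsup_{y\to\infty}M(y).
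\]
\end{theorem}

\begin{remark}
For $p=2$, the uniqueness proviso in Theorem~\ref{thm:power} holds almost surely when the data have a joint density. It cannot be dropped. Take the reference points $(-1,0)$, $u_i=(0,0)$, $(1,0)$ and the data $X_k=(0,k)$, so that $k^-=1$. A single outlier can be matched with $u_i$ only if its first coordinate is zero. All permutations are then optimal, and a rule can avoid that match.
\end{remark}

\subsection{The population transport map}

The first result is the population counterpart of Theorem~\ref{thm:matching}.

\begin{theorem}\label{thm:dirac}
For all $\mu,P\in\mathcal P(\X)$, $u,y\in\X$ and $\eps\in(0,1)$, the following are equivalent:
\begin{enumerate}[(i)]
\item $y\in\A_\eps(P)$;
\item some measure with first marginal at most $\mu$ and second marginal $(1-\eps)P$ is compatible with $y$;
\item $y\in\T_{(1-\eps)P+\eps\delta_y}(u)$.
\end{enumerate}
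\end{theorem}

Hence the maximum bias and the breakdown point are always determined by point mass contaminations. The breakdown point has a closed form under the condition
\begin{equation}\label{eq:S}
\lim_{y\to\infty}\mu(\{|\Delta_y|\le L\})=0\quad\text{for every }L>0.\tag{S}
\end{equation}

\begin{theorem}\label{thm:depth}
Assume \eqref{eq:S}, and assume that $\D_c(u;\mu)>0$ or that $P$ has bounded support. Then $\BP(u;\mu,P)=\D_c(u;\mu)$.
\end{theorem}

\begin{remark}\label{rem:variant}
Points of zero depth are set aside, as in \cite{AG}, only because $\partial^cf(u)$ can be empty there when $P$ is unbounded. For $\eps>\D_c(u;\mu)$, Lemma~\ref{lem:bounds} makes the whole set $\partial^cf(u)$ escape to the horizon, for every potential, and it allows absolutely continuous contaminations. So the definition of \cite{AG} gives the same value.
\end{remark}

Now let $\X=\R^d$ and $c(x,y)=h(x-y)$ with $h:\R^d\to\R$ convex. We call $h$ \emph{superlinear} if $h(w)/\|w\|\to\infty$ as $w\to\infty$. The \emph{cone condition} of \cite{GM} requires that, for all $a>0$ and $\theta\in(0,\pi)$ and all $w$ of large enough norm, there is a unit vector $e$ with
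\[
\mathcal C(a,\theta,e):=\{x:\|x\|\cos(\theta/2)\le\ip{e}{x}\le a\}\ \subset\ S_w:=\{x:h(w+x)\le h(w)\}.
\]
It is proved in \cite{GA} that strict convexity, superlinearity and the cone condition together give the Tukey depth. The first assumption turns out to be superfluous, and the other two are necessary.

\begin{theorem}\label{thm:convex}
Let $d\ge2$, let $h$ be convex, and let $\mu$ be absolutely continuous.
\begin{enumerate}[1.]
\item If $h$ is superlinear, then \eqref{eq:S} holds and $\D_c(u;\mu)\le\TD(u;\mu)$ for every $u$.
\item If $h$ is not superlinear, then for every $u$ the infimum of $\BP(u;\mu,P)$ over absolutely continuous $P$ with bounded support is $0$.
\item The following are equivalent:
\begin{enumerate}[(a)]
\item $\BP(u;\mu,P)=\TD(u;\mu)$ for all absolutely continuous $\mu$, all $P$, and all $u$ with $\TD(u;\mu)>0$;
\item $\BP(0;N(0,I_d),P)=1/2$ for all absolutely continuous $P$ with bounded support;
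\item $h$ is superlinear and satisfies the cone condition.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{remark}
Part 2 applies to $\|x-y\|$ and to the Huber loss. Thus clipping the cost can destroy the robustness of the map. Moreover, if $c$ is a metric and $P=\mu$, then \ref{M2} with $F=c(\cdot,y)$ shows that the identity coupling is compatible with every $y$, so $\BP(u;\mu,\mu)=0$. The conjecture of \cite{AG} on the costs $\|x-y\|^p$, proved in \cite{GA} for $p>1$, therefore does not extend to any $p\le1$.
\end{remark}

For $p\ge2$ no regularity of the reference measure is needed.

\begin{theorem}\label{thm:singular}
Let $c(x,y)=\|x-y\|^p$ with $p\ge2$, and let $\mu,P\in\mathcal P(\R^d)$ be arbitrary. If $\TD^\circ(u;\mu)>0$ or $P$ has bounded support, then $\BP(u;\mu,P)=\TD^\circ(u;\mu)$.
\end{theorem}

We turn to metric spaces. A \emph{horofunction} normalized at $u$ is a locally uniform limit of $\rho(\cdot,y_k)-\rho(u,y_k)$ along a sequence $y_k\to\infty$. Let $\mathcal H_u$ be the set of these functions.

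\begin{corollary}\label{cor:metric}
Let $c=\rho^p$ with $p>1$, and suppose that $\mu(\{b=0\})=0$ for all $b\in\mathcal H_u$. Then \eqref{eq:S} holds and
\[
\D_c(u;\mu)=\min_{b\in\mathcal H_u}\mu(\{b\le0\}).
\]
This is the breakdown point if it is positive or if $P$ has bounded support. The assumption on $\mu$ holds whenever $\X$ is a complete connected noncompact Riemannian manifold and $\mu$ has a density.
\end{corollary}

The last theorem bounds the map at every contamination level, and the bound cannot be improved.

\begin{theorem}\label{thm:bias}
For every $\mu\in\mathcal P(\X)$, nonempty compact $C\subset\X$ and $\eps\in(0,1)$,
\[
\bigcup_{P\in\mathcal P(C)}\A_\eps(P)=\Big\{y:\ \mu\big(\{x:\Delta_y(x)<\min_{z\in C}\Delta_z(x)\}\big)\le\eps\Big\}.
\]
\end{theorem}

\subsection{Breakdown points of transport-based medians}

Below, $d\ge2$ and $\Theta_1$ is the first coordinate of a uniform random unit vector in $\R^d$.

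\begin{corollary}\label{cor:median}
\leavevmode
\begin{enumerate}[1.]
\item (Regular grid.) Let $u^{(n)}\subset\R^2$ consist of the origin and $n_R$ points on each of $n_S$ equally spaced rays, with $n_S$ even. For the quadratic cost and any data, the breakdown point at the origin is $(1+n_R(n_S/2-1))/n$.
\item (A cost with corners.) For $c(x,y)=\|x-y\|_\infty^p$ with $p>1$ and any $P$, we have $\BP(0;N(0,I_d),P)=2^{-d}$.
\item (Hyperbolic space.) Let $\X$ be the hyperbolic space of dimension $d$ and curvature $-1$, let $c=\rho^2$, and let $\mu$ have a density that is invariant under rotations about $u$. Let $R$ have the law of $\rho(u,\cdot)$ under $\mu$ and be independent of $\Theta_1$. For any $P$,
\[
\BP(u;\mu,P)=\mathbb P\big(\Theta_1\ge\tanh(R/2)\big)<1/2.
\]
\item (Maximum bias.) Let the cost be quadratic, let $\mu$ be spherically symmetric about $u=0$ with $\mu(\{0\})=0$, and let $\eps<1/2$. Define $t_\eps$ by $\mathbb P(\Theta_1>t_\eps)=\eps$. The largest norm of a point of $\A_\eps(P)$, over all $P$ supported in the closed unit ball, is $1/t_\eps$.
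\end{enumerate}
\end{corollary}

As $d\to\infty$ we have $1/t_\eps\sim\sqrt d/\Phi^{-1}(1-\eps)$, where $\Phi$ is the standard normal distribution function. So although the breakdown point of the median is $1/2$ in every dimension, a fixed amount of contamination can move it to a distance of order $\sqrt d$ from data in the unit ball.

\begin{remark}\label{rem:metric}
It is asked in \cite{GA} whether the depth defined by the breakdown point agrees with the metric halfspace depth of \cite{DL}. Part 3 shows that it does not. The latter depth is the infimum of $\mu(\{x:\rho(x,a)\le\rho(x,a')\})$ over such sets that contain $u$. In hyperbolic space these sets are closed geodesic halfspaces, so the infimum is $1/2$ by symmetry.
\end{remark}

\section{Proof of main results}\label{sec:proofs}

\subsection{Empirical transport map: proofs of Theorems \ref{thm:matching} and \ref{thm:power}}

\begin{proof}[Proof of Theorem~\ref{thm:matching}]
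We have $c(x,z)=c(x,y)+c(u_i,z)-c(u_i,y)-W_y(x,z)$. Therefore a permutation $\tau$ is optimal for a sample $Z^{(n)}$ if and only if it maximizes
\begin{equation}\label{eq:gain}
\sum_jW_y(u_j,Z_{\tau(j)}).
\end{equation}
Note that $W_y(u_i,\cdot)=0$ and $W_y(\cdot,y)=0$. Fix a matching $\mathfrak m$ of maximum weight with $M(y)$ edges.

Replace by $y$ the $n-M(y)$ observations that $\mathfrak m$ does not cover. For every $\tau$, the sum \eqref{eq:gain} is now the weight of a matching, so it is at most the weight of $\mathfrak m$. Equality holds for any permutation that extends $\mathfrak m$, and such a permutation sends $u_i$ to $y$. Thus $n-M(y)$ replacements suffice.

Conversely, let $Z^{(n)}\in\mathcal Q_{\ell,n}$ and let $\sigma$ be optimal for $Z^{(n)}$ with $Z_{\sigma(i)}=y$. The pairs $(j,\sigma(j))$ with $Z_{\sigma(j)}=X_{\sigma(j)}$ have $j\ne i$, because $y$ is not a data point. They form a matching $\mathfrak m'$ with at least $n-\ell$ edges. Suppose that $\mathfrak m'$ has more edges than $\mathfrak m$. Then the symmetric difference of the two matchings contains an alternating path with edges
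\[
(j_s,k_s)\in\mathfrak m'\quad(0\le s\le m),\qquad (j_s,k_{s-1})\in\mathfrak m\quad(1\le s\le m),
\]
whose endpoints $j_0$ and $k_m$ are not covered by $\mathfrak m$. Modify $\sigma$ by sending $j_0$ to $\sigma(i)$, $j_s$ to $k_{s-1}$ for $1\le s\le m$, and $i$ to $k_m$. The terms of \eqref{eq:gain} that involve $u_i$ or $y$ vanish, so the optimality of $\sigma$ gives
\[
\sum_{s=0}^mW_y(u_{j_s},X_{k_s})\ge\sum_{s=1}^mW_y(u_{j_s},X_{k_{s-1}}).
\]
Exchanging the edges of $\mathfrak m$ on the path for those of $\mathfrak m'$ then adds an edge to $\mathfrak m$ without lowering its weight. This contradicts the choice of $\mathfrak m$. Hence $n-\ell\le M(y)$.

It follows that $\ell$ replacements give an unbounded set of values exactly when $n-M(y)\le\ell$ for an unbounded set of points $y$. This is the formula for the breakdown point.
\end{proof}

The matching $\mathfrak m$ cannot cover a row whose weights are all negative. It must cover a row whose weights are all nonnegative, since some column is always free. Hence
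\begin{equation}\label{eq:rows}
\#\{j\ne i:\min_kW_y(u_j,X_k)\ge0\}\le M(y)\le\#\{j\ne i:\max_kW_y(u_j,X_k)\ge0\}.
\end{equation}
For $c=\|x-y\|^p$ with $p>1$ we also use the following limit. If $y\to\infty$ and $y/\|y\|\to v$, then $\|x-y\|-\|u-y\|\to-\ip{v}{x-u}$. The mean value theorem then gives
\begin{equation}\label{eq:limits}
\Delta_y(x)\to-\infty\ \text{ for }x\in H_v,\qquad \Delta_y(x)\to+\infty\ \text{ for }x\in H_{-v}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
Write $N=n\,\BP(\hat\T(u_i))$. Let $v$ attain the minimum that defines $k^-$, and put $S=\{i\}\cup\{j:u_j\in H_v\}$, so that $|S|=k^-$.

\emph{Bounds for $p>1$.} Every sequence $y\to\infty$ has a subsequence with a limiting direction. By \eqref{eq:limits} and the right side of \eqref{eq:rows}, eventually $n-M(y)\ge k^-$ along this subsequence. So $N\ge k^-$, and this lower bound holds a fortiori under any tie-breaking rule. Sending $y$ to infinity in a direction that attains $k^+$, the left side of \eqref{eq:rows} gives $N\le k^+$.

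\emph{The case $p=2$.} Let $\sigma$ be optimal for $X^{(n)}$. For $t>0$, obtain $Z^{(n)}$ by adding $tv$ to $X_{\sigma(j)}$ for each $j\in S$. The optimal permutations for $Z^{(n)}$ are the maximizers of
\[
\sum_j\ip{u_j}{Z_{\tau(j)}}=\sum_j\ip{u_j}{X_{\tau(j)}}+t\sum_{j\in\tau^{-1}(\sigma(S))}\ip{u_j}{v}.
\]
The first sum is maximal at $\tau=\sigma$. So is the second, because $S$ indexes $|S|$ largest values of $\ip{u_j}{v}$. Thus $\sigma$ is optimal for $Z^{(n)}$, and it sends $u_i$ to $X_{\sigma(i)}+tv$. Letting $t\to\infty$ gives $N\le k^-$. Every permutation that is optimal for $Z^{(n)}$ must also maximize the first sum, which proves the claim about ties.

\emph{The case $p>2$.} Let $y=u_i+tv$. For $j\notin S$,
\[
\Delta_y(u_j)\ge(t^2+\|u_j-u_i\|^2)^{p/2}-t^p\ge\tfrac p2\,t^{p-2}\|u_j-u_i\|^2\to\infty .
\]
So for large $t$ we have $W_y(u_j,X_k)>0$ for all $j\notin S$ and all $k$. Replace any $k^-$ observations by $y$. If a permutation sends $u_i$ to some $X_k\neq y$, it sends some $u_j$ with $j\notin S$ to $y$. Exchanging the two targets lowers the cost by $W_y(u_j,X_k)$. Hence every optimal permutation sends $u_i$ to $y$.

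\emph{Reduction for $p<2$.} Changing one observation changes $N$ by at most one, directly from the definition. Any two data sets are joined by a chain of such changes, so the values of $N$ form an interval of integers. It remains to find its endpoints.

\emph{The case $1<p<2$.} Take $X^{(n)}=u^{(n)}$ and replace $X_j$ by $y=u_i+tv$ for $j\in S$. For large $t$ we have $\Delta_y(u_j)\le0$ for $j\in S$ and $\Delta_y(u_j)>0$ for $j\notin S$. Every permutation sends $|S|$ reference points to $y$, so it costs at least $\sum_{j\in S}c(u_j,y)$. The identity has exactly this cost. Hence $N=k^-$ for these data.

Next take $X_k=u_i$ for all $k$. The Hessian of $\|w\|^p$ tends to zero as $w\to\infty$. With $q_y=\nabla_xc(u_i,y)\ne0$, this gives
\[
W_y(u_j,X_k)=\ip{q_y}{u_j-u_i}-\|u_j-u_i\|^p+o(1)\qquad(y\to\infty).
\]
For distant $y$, every row $j$ with $\ip{q_y}{u_j-u_i}\le0$ is therefore negative. There are at least $k^+-1$ such rows, so \eqref{eq:rows} gives $N\ge k^+$.

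\emph{The case $p\le1$.} Here $c$ is a metric. Take $X^{(n)}=u^{(n)}$ and replace $X_i$ by any $y$. The pairs of any permutation contain a chain leading from $u_i$ to $y$, so its cost is at least $c(u_i,y)$. The identity is thus optimal and $N=1$.

Now take $X_k=u_i$ for all $k$ and $y\neq u_i$. Then $W_y(u_j,X_k)=c(u_j,y)-c(u_i,y)-c(u_j,u_i)$. For $p<1$ this is negative for all $j\ne i$, so $N=n$. For $p=1$ it is negative unless $u_j$ lies on the open ray from $u_i$ that points away from $y$, so $N\ge n-r$.

Finally let $p=1$ and let the data be arbitrary. Choose an open ray from $u_i$ with $r$ reference points, and send $y$ to infinity along the opposite ray. Each of these $r$ points satisfies $\Delta_y(u_j)=\|u_j-u_i\|\ge\Delta_z(u_j)$ for all $z$. By \eqref{eq:rows}, $M(y)\ge r$, and so $N\le n-r$.
\end{proof}

\subsection{Point mass contamination: proofs of Theorems \ref{thm:dirac} and \ref{thm:bias}}

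\begin{proof}[Proof of Theorem~\ref{thm:dirac}]
Clearly (iii) implies (i). Suppose that (i) holds, with $\gamma\in\Pi(\mu,\nu)$ compatible with $y$ and $\nu\ge(1-\eps)P$. Multiplying $\gamma$ by the density of $(1-\eps)P$ with respect to $\nu$, evaluated at the second coordinate, gives a measure as in (ii).

Assume (ii) and call the measure $\gamma$. Choose a $c$-concave $f$ with $\supp\gamma\cup\{(u,y)\}\subset\partial^cf$, and set $g=f^c$. Choose also a potential $\tilde f$ for $(\mu,(1-\eps)P+\eps\delta_y)$, with coupling $\tilde\gamma$, and set $\tilde g=\tilde f^c$. Both $g(y)$ and $\tilde g(y)$ are finite. After adding constants to $f$ and $\tilde f$, we may assume $g(y)=\tilde g(y)=0$. Then
\[
f\le c(\cdot,y),\qquad \tilde f\le c(\cdot,y),\qquad f(u)=c(u,y).
\]
Split $\tilde\gamma=\gamma_1+\gamma_2$, where the second marginals are $(1-\eps)P$ and $\eps\delta_y$ respectively. The function $\tilde f$ is finite $\mu$-a.e., and $g,\tilde g$ are finite $P$-a.e.\ and at $y$. So
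\[
\alpha=(f-\tilde f)_+,\qquad\beta=(\tilde g-g)_+
\]
are well defined and finite almost everywhere. We have three relations.
\begin{itemize}
\item For $\gamma_2$-a.e.\ $(x,z)$ we have $z=y$ and $\tilde f(x)=c(x,y)\ge f(x)$. Hence $\alpha(x)=\beta(z)=0$.
\item For $\gamma_1$-a.e.\ $(x,z)$ we have $\tilde f(x)+\tilde g(z)=c(x,z)\ge f(x)+g(z)$. Hence $\alpha(x)\le\beta(z)$.
\item For $\gamma$-a.e.\ $(x,z)$ we have $f(x)+g(z)=c(x,z)\ge\tilde f(x)+\tilde g(z)$. Hence $\beta(z)\le\alpha(x)$.
\end{itemize}
Put $\chi=\arctan$. The measures $\gamma_1$ and $\gamma$ have the same second marginal, and the first marginal of $\gamma$ is at most $\mu$. Therefore
\begin{align*}
\int\chi(\alpha)\,d\mu&=\int\chi(\alpha(x))\,d\gamma_1\le\int\chi(\beta(z))\,d\gamma_1\\
&=\int\chi(\beta(z))\,d\gamma\le\int\chi(\alpha(x))\,d\gamma\le\int\chi(\alpha)\,d\mu .
\end{align*}
All terms are finite and hence equal. It follows that $\alpha(x)=\beta(z)$ for $\tilde\gamma$-a.e.\ $(x,z)$.

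Let $f_*=\max(f,\tilde f)$ and $g_*=\min(g,\tilde g)$. These functions are upper semicontinuous and satisfy $f_*(x)+g_*(z)\le c(x,z)$. The set $\Gamma$ on which equality holds is therefore closed, and it is $c$-cyclically monotone by \ref{M2}. It contains $(u,y)$. It has full $\tilde\gamma$-measure, because $f_*=\tilde f+\alpha$ and $g_*=\tilde g-\beta$. So $\tilde\gamma$ is compatible with $y$, which is (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bias}]
Let $F=\min_{z\in C}\Delta_z$ and $G=\{\Delta_y\ge F\}$. Suppose that $y\in\A_\eps(P)$ with $P\in\mathcal P(C)$. By \ref{M1}, the first marginal of the measure in Theorem~\ref{thm:dirac}(ii) is concentrated on $G$. Hence $\mu(G)\ge1-\eps$.

Conversely, let $\mu(G)\ge1-\eps$. Take a Borel selection $T(x)\in C$ with $\Delta_{T(x)}(x)=F(x)$. For all $x,x'$,
\[
F(x')-F(x)\le\Delta_{T(x)}(x')-\Delta_{T(x)}(x)=c(x',T(x))-c(x,T(x)).
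\]
Also $F(u)=0$ and $F\le\Delta_y$ on $G$. By \ref{M2}, the measure $(1-\eps)(\mathrm{id},T)_\#\mu_G$ is compatible with $y$. Its first marginal is at most $\mu$, so $y\in\A_\eps(T_\#\mu_G)$.
\end{proof}

\subsection{Population transport map: proofs of Theorems \ref{thm:depth} and \ref{thm:singular}}

Define
\[
\D^-=\inf_{L>0}\liminf_{y\to\infty}\mu(\{\Delta_y<-L\}),\qquad
\D^+=\sup_{L>0}\liminf_{y\to\infty}\mu(\{\Delta_y\le L\}).
\]
Then $\D^-\le\D_c(u;\mu)\le\D^+$, and the three numbers coincide under \eqref{eq:S}.

\begin{lemma}\label{lem:nonempty}
If $\D^->0$, then $\partial^cf(u)\ne\emptyset$ for every $\nu$ and every potential $f$ for $(\mu,\nu)$. If $\nu$ has bounded support, then $\T_\nu(u)\ne\emptyset$ whatever the value of $\D^-$.
\end{lemma}

\begin{proof}
Let $g=f^c$. The value $f(u)$ is the infimum of the lower semicontinuous function $c(u,\cdot)-g$, and any minimizer lies in $\partial^cf(u)$. If there is no minimizer, a minimizing sequence satisfies $y_k\to\infty$ and $c(u,y_k)-g(y_k)\le a$ for some finite $a$. Then $f\le\Delta_{y_k}+a$, so $\mu(\{\Delta_{y_k}<-L\})\le\mu(\{f<a-L\})$. The right side tends to $0$ as $L\to\infty$, because $f$ is finite $\mu$-a.e. Thus $\D^-=0$.

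If $\supp\nu$ is compact, replace $f$ by $\min_{z\in\supp\nu}\{c(\cdot,z)-g(z)\}$. This is a potential with the same coupling, and its minimum is attained when evaluated at $u$.
\end{proof}

\begin{lemma}\label{lem:bounds}
\leavevmode
\begin{enumerate}[(a)]
\item If $\A_\eps(P)$ is unbounded, then $\eps\ge\D^-$.
\item If $\D^+<\eps<1$, there are closed balls $B_k$ of positive radius with the following property. For any $Q_k\in\mathcal P(B_k)$ and any potentials $f_k$ for $(\mu,(1-\eps)P+\eps Q_k)$, the sets $\partial^cf_k(u)$ escape to the horizon.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Given $\delta>0$, choose compact sets $K$ and $C$ with $\mu(K)\ge1-\delta$ and $P(C)\ge1-\delta$. Let $L>\max\{|\Delta_z(x)|:x\in K,\,z\in C\}$. For $y\in\A_\eps(P)$, the measure in Theorem~\ref{thm:dirac}(ii) gives mass at least $1-\eps-2\delta$ to $K\times C$. On the part of its support in $K\times C$, \ref{M1} gives $\Delta_y(x)\ge-L$. Hence $\mu(\{\Delta_y<-L\})\le\eps+2\delta$ for an unbounded set of points $y$, and $\D^-\le\eps+2\delta$.

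(b) Let $\delta=(\eps-\D^+)/3$ and choose a compact $K$ with $\mu(K)\ge1-\delta$. For each $k$, pick $y_k$ with $\mu(\{\Delta_{y_k}\le k\})\le\eps-2\delta$. Pick a ball $B_k$ about $y_k$ so small that $|\Delta_y-\Delta_{y_k}|\le1$ on $K$ for all $y\in B_k$. The coupling associated with $f_k$ gives mass at least $\eps$ to $\X\times B_k$. Its support therefore contains a pair $(x_k,y_k')\in K\times B_k$ with $\Delta_{y_k}(x_k)>k$. By \ref{M1}, every $z\in\partial^cf_k(u)$ satisfies
\[
\Delta_z(x_k)\ge\Delta_{y_k'}(x_k)>k-1 .
\]
Since $\Delta_z(x)$ is bounded for $x\in K$ and $z$ in a bounded set, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:depth}]
Part (a) of Lemma~\ref{lem:bounds} gives $\BP\ge\D^-$. In part (b) the sets $\partial^cf_k(u)$ can be chosen nonempty by Lemma~\ref{lem:nonempty}, so $\BP\le\D^+$. Under \eqref{eq:S} both bounds equal $\D_c(u;\mu)$.
\end{proof}

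\begin{proof}[Proof of Theorem~\ref{thm:singular}]
Fatou's lemma and \eqref{eq:limits} give $\D^-\ge\TD^\circ(u;\mu)$. So $\BP\ge\TD^\circ(u;\mu)$ by Lemma~\ref{lem:bounds}(a). For the reverse inequality, let $\mu(H_v)<\eps<1$ and suppose that $\A_\eps(P)$ is bounded. Choose a compact set $K$, disjoint from $H_v$, with $\mu(K)\ge1-\eps$.

For $\eta\in(0,1)$ let $\mu_\eta=(1-\eta)\mu_K+\eta\mu$. Then $(1-\eps)\mu_\eta\le\mu$ and $\TD^\circ(u;\mu_\eta)\ge\eta\,\TD^\circ(u;\mu)$. Lemma~\ref{lem:nonempty}, applied to $(\mu_\eta,P)$, gives $\gamma_\eta\in\Pi(\mu_\eta,P)$ compatible with some point $z_\eta$. By Theorem~\ref{thm:dirac}, $z_\eta\in\A_\eps(P)$, so these points are bounded. The couplings $\gamma_\eta$ are tight. Letting $\eta\to0$ along a subsequence and using \ref{M3}, we obtain $\gamma\in\Pi(\mu_K,P)$ compatible with a point $y_0$.

The map $y\mapsto\nabla_xc(u,y)=p\|u-y\|^{p-2}(u-y)$ is a homeomorphism of $\R^d$. Define $y_t$ for $t>0$ by
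\[
\nabla_xc(u,y_t)=\nabla_xc(u,y_0)-tv,
\]
so that $y_t\to\infty$ as $t\to\infty$. The eigenvalues of the Hessian of $\|w\|^p$ lie between $p\|w\|^{p-2}$ and $p(p-1)\|w\|^{p-2}$. Since $p\ge2$, for large $t$ the function $c(\cdot,y_t)-c(\cdot,y_0)$ is convex on a ball containing $K\cup\{u\}$; for $p=2$ it is affine. Its gradient at $u$ is $-tv$. Hence
\[
\Delta_{y_t}(x)-\Delta_{y_0}(x)\ge-t\ip{v}{x-u}\ge0\qquad(x\in K).
\]
Take a $c$-concave $f$ with $\supp\gamma\cup\{(u,y_0)\}\subset\partial^cf$. On $K\cup\{u\}$ we have $f-f(u)\le\Delta_{y_0}\le\Delta_{y_t}$. By \ref{M2}, $\gamma$ is compatible with $y_t$. Theorem~\ref{thm:dirac}, applied to $(1-\eps)\gamma$, gives $y_t\in\A_\eps(P)$ for all large $t$. This is a contradiction.
\end{proof}

\subsection{Convex costs: proof of Theorem \ref{thm:convex}}

We use standard facts about the convex conjugate $h^*$ from \cite{Rockafellar}. We have $h=h^{**}$, and $q\in\partial h(w)$ if and only if $w\in\partial h^*(q)$. The set $\partial h^*(q)$ is nonempty for $q$ in the interior of $\dom h^*$. Finally, $h$ is superlinear if and only if $\dom h^*=\R^d$. Note also that
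\begin{equation}\label{eq:Sw}
\D_c(u;\mu)=\liminf_{w\to\infty}\mu(u+S_w).
\end{equation}

\begin{proof}[Proof of part 1]
Let $K$ be the ball of radius $R$ about $u$, and let $t=\|y-u\|>2R$. Set
\[
m_t=\inf_{\|w\|\ge t-R}\frac{h(w)-h(0)}{\|w\|},
\]
which tends to infinity with $t$. By convexity, for each unit vector $e$ the function $s\mapsto h(se)$ increases at rate at least $m_t$ on $[t-R,\infty)$. So for large $t$, each ray from $y$ meets $K\cap\{|\Delta_y|\le L\}$ in a set of length at most $2L/m_t$. The directions of the rays that meet $K$ have surface measure $O(t^{1-d})$, and $K$ lies within distance $t+R$ of $y$. In polar coordinates about $y$, the volume of $K\cap\{|\Delta_y|\le L\}$ is therefore $O(1/m_t)$. Since $\mu$ is absolutely continuous and $R$ is arbitrary, \eqref{eq:S} holds.

For a unit vector $v$ and $t>0$, choose $w_t$ with $-tv\in\partial h(w_t)$. Subgradients are locally bounded, so $w_t\to\infty$ as $t\to\infty$. The subgradient inequality gives $u+S_{w_t}\subset\overline{H_v}$. By \eqref{eq:Sw}, $\D_c(u;\mu)\le\TD(u;\mu)$.
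\end{proof}

\begin{proof}[Proof of part 2]
Here $\dom h^*\ne\R^d$. Suppose first that $\dom h^*$ has empty interior. It then lies in a hyperplane $\{q:\ip qe=a\}$, so $h(w+te)=h(w)+at$ for all $w$ and $t$. Hence $\Delta_{y+te}=\Delta_y$. For $P$ with bounded support, $\T_P(u)$ is nonempty by Lemma~\ref{lem:nonempty} and is invariant under translation along $e$. So $\BP(u;\mu,P)=0$.

Otherwise, take an interior point $q_0$ of $\dom h^*$ and a boundary point $q$ nearest to $q_0$. The open ball $U$ with center $q_0$ and radius $\|q-q_0\|$ lies in the interior of $\dom h^*$.

We claim that there are $w^k\to\infty$ and $q^k\in\partial h(w^k)$ with $q^k\to q$. Take $q^k\in U$ tending to $q$, and $w^k\in\partial h^*(q^k)$. If the $w^k$ are unbounded, pass to a subsequence. If they are bounded, a limit point $w$ lies in $\partial h^*(q)$. Then so does $w+k\xi$ for every $k$, where $\xi\neq0$ is an outer normal to $\dom h^*$ at $q$. In that case use these points, with $q^k=q$. This proves the claim.

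Next, for $x$ outside the ray $\{u+t(q_0-q):t\ge0\}$,
\[
\inf_{q'\in U}\ip{q'-q}{x-u}=\ip{q_0-q}{x-u}-\|q_0-q\|\,\|x-u\|<0 .
\]
The ray is $\mu$-null because $d\ge2$. Given $\eps\in(0,1)$, choose a compact $K$, disjoint from the ray, with $\mu(K)\ge1-\eps$. By compactness there are $q_1,\dots,q_m\in U$ such that
\[
F(x):=\min_{1\le j\le m}\ip{q_j}{x-u}<\ip{q}{x-u}\qquad(x\in K).
\]
Choose $w_j$ with $q_j\in\partial h(w_j)$. Put $T(x)=x-w_j$, where $j$ is the first index that attains $F(x)$. For all $x,x'$,
\[
F(x')-F(x)\le\ip{q_j}{x'-x}\le h(w_j+x'-x)-h(w_j)=c(x',T(x))-c(x,T(x)).
\]
Let $y_k=u-w^k$. We have $F(u)=0$, and for large $k$ we have $\Delta_{y_k}(x)\ge\ip{q^k}{x-u}\ge F(x)$ on $K$. By \ref{M2}, the measure $(1-\eps)(\mathrm{id},T)_\#\mu_K$ is compatible with $y_k$.

The law $P=T_\#\mu_K$ is absolutely continuous with bounded support, since $T$ is a piecewise translation. By Theorem~\ref{thm:dirac}, $y_k\in\A_\eps(P)$ for all large $k$. Thus $\BP(u;\mu,P)\le\eps$.
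\end{proof}

\begin{proof}[Proof of part 3]
Clearly (a) implies (b).

Assume (c). The functions $e\mapsto\mu(u+\mathcal C(m,\pi-1/m,e))$ are continuous on the unit sphere. As $m\to\infty$ they increase to the continuous function $e\mapsto\mu(H_e)$, and the convergence is uniform by Dini's theorem. The cone condition and \eqref{eq:Sw} then give $\D_c(u;\mu)\ge\TD(u;\mu)$. Now (a) follows from part 1 and Theorem~\ref{thm:depth}.

Assume (b) and let $\mu=N(0,I_d)$. By part 2, $h$ is superlinear. By part 1 and Theorem~\ref{thm:depth}, $\liminf_{w\to\infty}\mu(S_w)=1/2$. Fix $a$ and $\theta$. For large $w$ we have $h(w)>h(0)$, so $h$ has a nonzero subgradient at $w$. Hence $S_w\subset\{x:\ip ex\ge0\}$ for some unit vector $e$.

Suppose that $S_w$ does not contain $\mathcal C(a,\theta,e)$. Since $S_w$ is convex and contains $0$, it misses a point $x_0$ of the base of this cone. This point satisfies $\ip e{x_0}=a$ and $\|x_0\|\le a/\cos(\theta/2)$. By separation, $S_w$ misses a half of the ball of radius $a$ about $x_0$, and this ball lies in $\{x:\ip ex\ge0\}$. So $\mu(S_w)\le1/2-\kappa$ for a constant $\kappa=\kappa(a,\theta,d)>0$. This cannot happen for arbitrarily large $w$, which proves the cone condition.
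\end{proof}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:metric}]
The functions $\rho(\cdot,y)-\rho(u,y)$ are $1$-Lipschitz and vanish at $u$. By the Arzel\`a--Ascoli theorem, every sequence $y_k\to\infty$ has a subsequence along which they converge to some $b\in\mathcal H_u$. Along it, the mean value theorem gives $\Delta_{y_k}\to-\infty$ on $\{b<0\}$ and $\Delta_{y_k}\to+\infty$ on $\{b>0\}$. Since $\mu(\{b=0\})=0$, dominated convergence yields
\[
\mu(\{|\Delta_{y_k}|\le L\})\to0,\qquad\mu(\{\Delta_{y_k}\le0\})\to\mu(\{b\le0\}).
\]
This proves \eqref{eq:S} and the formula. The minimum is attained by starting from a sequence that realizes the lower limit in \eqref{eq:cdepth}. Theorem~\ref{thm:depth} then gives the breakdown point.

On a complete manifold, the minimizing geodesics from a point $x$ to $y_k$ subconverge to a geodesic ray along which $b$ decreases at unit speed. So $\nabla b\ne0$ wherever $b$ is differentiable. A Lipschitz function is differentiable with zero gradient at almost every point of any level set. Hence $\{b=0\}$ has zero volume.
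\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:median}]
1. An open halfplane bounded by a line through the origin contains $n_S/2-1$ of the rays if the line carries two of them, and $n_S/2$ otherwise. Apply Theorem~\ref{thm:power}.

2. The set $\{x:\|x-y\|_\infty\le\|y\|_\infty\}$ contains a cube of side $\|y\|_\infty$ with a vertex at the origin and edges parallel to the axes. For $y=t(1,\dots,1)$ the set equals $[0,2t]^d$. So $\D_c(0;N(0,I_d))=2^{-d}$. Apply Theorems~\ref{thm:convex} and~\ref{thm:depth}.

3. By the hyperbolic law of cosines, the elements of $\mathcal H_u$ are the functions
\[
b(x)=\log(\cosh s-\sinh s\cos\phi),
\]
where $s=\rho(u,x)$ and $\phi$ is the angle at $u$ between $x$ and a fixed direction. For $s>0$, the inequality $b(x)\le0$ is equivalent to $\cos\phi\ge\tanh(s/2)$. The resulting probability lies in $(0,1/2)$. Apply Corollary~\ref{cor:metric}.

4. When $C$ is the unit ball, the inequality $\Delta_y(x)<\min_{z\in C}\Delta_z(x)$ reads $\ip xy>\|x\|$. For $y\neq0$, the set of such $x$ has $\mu$-measure $\mathbb P(\Theta_1>1/\|y\|)$. This is at most $\eps$ exactly when $\|y\|\le1/t_\eps$. Apply Theorem~\ref{thm:bias}.
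\end{proof}

\end{document}
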